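\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathfrak F}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}

\title{Explicit pfaffian definitions of abelian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a pfaffian definition of the exponential map of a complex abelian variety on a fundamental domain. Its complexity is explicit, polynomial in the degree of the projective embedding, and free of the periods. The proof rests on an inequality of Crofton type for Betti coordinates whose constant depends on the dimension alone. We also treat all connected commutative Nash groups, and deduce a zero estimate and a uniform counting theorem.
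\end{abstract}
\maketitle

\section{Introduction}

The topology and the rational points of a set defined by pfaffian functions can be estimated from the shape of its definition, whatever real coefficients occur in it. We recall the terminology \cite{GV}. Analytic functions $f_1,\dots,f_l$ on a product of open intervals in $\R^n$ form a \emph{pfaffian chain} of order $l$ and degree $\alpha$ if each $\partial f_i/\partial x_j$ is a polynomial of degree at most $\alpha$ in $x,f_1,\dots,f_i$. Consider a set given by at most $M$ conditions $P=0$ or $P>0$, each $P$ being a polynomial of degree at most $\beta$ in $x$ and a chain of order at most $l$ and degree $\alpha$. A coordinate projection of a union of at most $L$ such sets is called \emph{piecewise subpfaffian} of \emph{format} $(l,\alpha,\beta,n,L,M)$. This is the bookkeeping of \cite{JS}, with inequalities permitted.

Macintyre \cite{Mac} showed that elliptic logarithms are locally pfaffian. Jones and Schmidt \cite{JS} obtained explicit formats, valid for every lattice, for $\wp$, $\zeta$ and a variant of $\sigma$. Jones and Thomas \cite{JT} anticipated a uniform definition for abelian varieties of any dimension, with a view to effective diophantine results. Binyamini, Jones, Schmidt and Thomas \cite{BJST} have effective uniform bounds for products of elliptic curves. They point out that in general the existence of a bound follows from the definability of theta functions, due to Peterzil and Starchenko \cite{PSta}. Uniform bounds for abelian integrals are sketched by Binyamini and Novikov \cite{BN}. Dolce and Zucconi \cite{DZ} recently worked these out for curves in their Jacobians, leaving the dependence on the genus unspecified. Binyamini's effective o-minimality for period maps \cite{Bin} offers a possible route to computable constants, one algebraic family at a time. But apart from products of elliptic curves we know of no explicit format in dimension greater than one.

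Let $A=V/\Lambda$ be an abelian variety of dimension $g\ge1$, with $V=\C^g$ and quotient map $\exp:V\to A$. A basis of $\Lambda$ gives real linear coordinates $b_1,\dots,b_{2g}$ on $V$, the \emph{Betti coordinates}, and a fundamental domain
\[
\F=\{z\in V: 0\le b_i(z)<1\text{ for all }i\}.
\]

\begin{thm}\label{main}
Suppose that $A\subseteq\PP^N$ has degree $d$, and put $c=(3g)^{6g^2}$. For a suitable basis of $\Lambda$ the set
\[
\{(z,x)\in\F\times(\C^{N+1}\setminus\{0\}):[x]=\exp z\}
\]
is piecewise subpfaffian of format
\[
\bigl(20gN,\ 16gd^4,\ 6g(6g^2d)^{2g},\ 6g+2N+3,\ (3000g^2cNd^8)^{2g},\ 1\bigr).
\]
Only equations are used in the definition.
\end{thm}

A general projection reduces $N$ to at most $2g+1$ without changing $d$. In the principally polarized case we can take $d=3^gg!$, and then the format involves only $g$. In that case the customary fundamental domain will also do.

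\begin{thm}\label{siegel}
Suppose that $\Lambda=\Z^g+\tau\Z^g$, with $\tau$ in Siegel's fundamental domain, and that $A$ is embedded by a multiple of the principal polarization. Then Theorem \ref{main} holds for the basis given by the columns of $(1,\tau)$, with $c$ replaced by an effectively computable function of $g$.
\end{thm}

Khovanskii's bound turns Theorem \ref{main} into a zero estimate for abelian functions in several variables.

\begin{cor}
In the setting of Theorem \ref{main}, let $P_1,\dots,P_q\in\C[z,x]$ be homogeneous in $x$ and of total degree at most $T$, where $T\ge1$. The set of $z\in\F$ at which all $P_i(z,\exp z)$ vanish has at most
\[
2^{400N^4}(6NdT)^{162N^3}
\]
connected components.
\end{cor}

Neither compactness nor the complex structure is essential. By a \emph{Nash group} we mean a semialgebraic analytic submanifold $G\subseteq\R^N$ with an analytic semialgebraic group law. A semialgebraic set has \emph{complexity} at most $D$ if it is described by sign conditions on at most $D$ polynomials of degree at most $D$. The complexity of $G$ is that of the graph of its group law. Complex algebraic groups are Nash groups, because $\PP^n(\C)$ embeds in a space of hermitian matrices. So the next result covers semiabelian varieties and their vector extensions. We write $\g\subseteq\R^N$ for the tangent space at the identity.

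\begin{thm}\label{nash}
Let $G\subseteq\R^N$ be a connected commutative Nash group of complexity at most $D$. There is a linear map $b:\g\to\R^r$, taking the kernel of $\exp$ isomorphically onto $\Z^r$, such that the graph of $\exp$ on $\F=b^{-1}([0,1)^r)$ is piecewise subpfaffian of format
\[
(C,\,CD^\kappa,\,CD^\kappa,\,C,\,CD^\kappa,\,CD^\kappa).
\]
Here $C$ and $\kappa$ are effectively computable from $N$.
\end{thm}

With the theorem of Binyamini, Novikov and Zak \cite{BNZ}, this gives Wilkie's conjecture uniformly in the group. As usual, $Z^{\mathrm{trans}}$ is what remains of $Z$ after removing all its infinite connected semialgebraic subsets.

\begin{cor}
In the setting of Theorem \ref{nash}, let $S\subseteq\g\times G\times\R^n$ be semialgebraic of complexity at most $D$, and put
\[
Z=\{y\in\R^n:(z,\exp z,y)\in S\text{ for some }z\in\F\}.
\]
For $T\ge3$, the set $Z^{\mathrm{trans}}$ has at most $C(De\log T)^\kappa$ algebraic points of degree at most $e$ and height at most $T$. Here $C$ and $\kappa$ depend only on $N$ and $n$.
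\end{cor}

We now describe the proof of Theorem \ref{main}. Take $2g$ semialgebraic loops in $A$ that are independent in homology. Every point of $A$ is a sum of points on these loops. Its logarithm is therefore a sum of integrals of algebraic functions of one real variable, and these are pfaffian. As in \cite{JS}, the difficulty is to count the periods needed to bring such a sum back to $\F$. Our main estimate says that, in a suitable basis,
\[
\int_S|db_{i_1}\wedge\dots\wedge db_{i_k}|\le(3g)^{6g^2k}\deg S
\]
for every semialgebraic $S\subseteq A$ of dimension $k$. The constant is the same for all polarizations. By Cramer's rule the integral is controlled by the volume swept out when $S$ is added to $2g-k$ of the loops. Addition is algebraic, so this sweep covers $A$ only a bounded number of times. The argument needs no information on how $A$ degenerates, and theta series enter only for Theorem \ref{siegel}.

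Section 2 constructs the loops and states three propositions, from which Section 3 derives the results above. Section 4 has the two lemmas on addition. Sections 5, 6 and 7 prove the propositions, and the appendix records some limitations.

\section{Loops and Betti coordinates}

Let $\LL$ be an ample line bundle on $A$, and let $(\overline A,\overline\LL)$ be the complex conjugate pair. We put
\[
B=A\times\overline A,\qquad\MM=\LL\boxtimes\overline\LL,\qquad\iota(p)=(p,\bar p).
\]
The map $\iota$ identifies $A$ with the real points of a real form of $B$. If $S\subseteq A$ is semialgebraic of dimension $k$, the Zariski closure of $\iota(S)$ has complex dimension $k$. We define $\deg_\LL S$ to be the sum of $\MM^k\cdot Z$ over its $k$-dimensional components $Z$. Integrals over $S$ are taken over the smooth $k$-dimensional part.

Suppose for the moment that $A\subseteq\PP^N$ has degree $d$ and that $\LL=\mathcal O(1)$. Let $X$ be the intersection of $A$ with $g-1$ general hyperplanes. It is a smooth connected curve of degree $d$, and its canonical divisor has degree $(g-1)d$. By the Lefschetz theorem, $H_1(X,\Z)$ maps onto $H_1(A,\Z)=\Lambda$.

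For general linear forms $l_0,l_1$, the map $\phi=l_1/l_0:X\to\PP^1$ has degree $d$ and is unramified over $\infty$. Let $a_1,\dots,a_s\in\C$ be its branch values. Choose $a_0\in\C$ off all lines joining two of them. An \emph{edge} is a lift to $X$ of one of the segments $[a_0,a_i]$. We parametrize it by
\[
t=(\phi-a_0)/(a_i-a_0)\in[0,1].
\]

\begin{lem}\label{loops}
There are loops $\Gamma_1,\dots,\Gamma_{2g}$, each made of at most $2d$ edges, whose classes $\lambda_1,\dots,\lambda_{2g}\in\Lambda$ are linearly independent. Each edge $\gamma$ satisfies $\deg_\LL\gamma\le2d^2$. Let $f$ be a rational function of degree at most $e$ on $X$, and let $h(t)$ be its real or imaginary part along an edge. Then $P(t,h(t))=0$ for some irreducible $P\in\R[t,h]$ with $\deg_hP\le d^2$ and $\deg_tP\le2de$.
\end{lem}

\begin{proof}
The plane deformation retracts onto the union of the segments, which contains every branch value. Hence $X\setminus\phi^{-1}(\infty)$ deformation retracts onto the graph formed by the edges, and the simple cycles of this graph generate $\Lambda$. Each edge has exactly one end among the $d$ points above $a_0$. So a simple cycle has at most $2d$ edges.

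The image under $\iota$ of an edge lies on the curve
\[
\{(p,\bar q)\in X\times\overline X:t(p)=\overline{t(q)}\}.
\]
As the edge is analytic in its interior, the image lies on a single component $C$. Both projections of $C$ have degree at most $d$, so $\MM\cdot C\le2d^2$. On $C$ the function $t$ has degree at most $d^2$, and $f(p)\pm\overline{f(q)}$ has degree at most $2de$. This gives an irreducible relation with the stated degrees. It has infinitely many real solutions, so it is real up to a scalar.
\end{proof}

We return to an arbitrary ample $\LL$.

\begin{prop}\label{crofton}
There is a basis of $\Lambda$ such that, with $c=(3g)^{6g^2}$,
\begin{equation}\label{ineq}
\int_S|db_{i_1}\wedge\dots\wedge db_{i_k}|\le c^k\deg_\LL S
\end{equation}
for all semialgebraic $S\subseteq A$ of dimension $k\ge1$ and all $i_1,\dots,i_k$.
\end{prop}

\begin{prop}\label{reduced}
Let $\tau$ lie in Siegel's fundamental domain and let $\LL$ be the principal polarization of $\C^g/(\Z^g+\tau\Z^g)$. Then \eqref{ineq} holds for the basis $(1,\tau)$, with an effectively computable $c$ depending only on $g$.
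\end{prop}

For Nash groups we do not keep track of exponents. Let $G,N,D$ be as in Theorem \ref{nash}, and let $\Lambda$ be the kernel of $\exp$. A quantity is \emph{polynomially bounded} if it is at most $CD^\kappa$, with $C,\kappa$ computable from $N$. A semialgebraic set is \emph{controlled} if its complexity is polynomially bounded and its ambient dimension is bounded computably in terms of $N$. A map is controlled if its graph is. We use the following standard consequences of cylindrical decomposition \cite[Chapters 5 and 11]{BPR}.
\begin{enumerate}
\item[(a)] A set defined from controlled sets and real parameters, by a first-order formula of length bounded in terms of $N$, is controlled.
\item[(b)] A controlled set has polynomially many connected components. It is a union of polynomially many sets given by conjunctions of sign conditions on its defining polynomials.
\item[(c)] A controlled set is homeomorphic to a union of open simplices in a complex of polynomially bounded size, by a map that is controlled on each simplex.
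\end{enumerate}

\begin{prop}\label{structure}
There are a linear map $b:\g\to\R^r$ taking $\Lambda$ isomorphically onto $\Z^r$, loops $\Gamma_1,\dots,\Gamma_r$, and controlled one-dimensional sets $\Sigma_1,\dots,\Sigma_q$, with $r+q=\dim G$ and the following properties.
\begin{enumerate}
\item[(i)] The exponential maps $\ker b$ isomorphically onto a closed subgroup containing every $\Sigma_j$.
\item[(ii)] We have $G=\Gamma_1+\dots+\Gamma_r+\Sigma_1+\dots+\Sigma_q$.
\item[(iii)] Each $\Gamma_j$ is made of polynomially many controlled paths, and each $\int_{\Gamma_j}|db_i|$ is polynomially bounded.
\end{enumerate}
\end{prop}

\section{Reduction to the propositions}

All our chains come from the following lemma.

\begin{lem}\label{chain}
Let $P\in\R[t,h]$ be irreducible, with $1\le\deg_hP\le a$ and $\deg_tP\le e$, where $e\ge1$. There is a nonzero $R\in\R[t]$ of degree at most $2ae$ with this property. If $h(t)$ is an analytic root of $P$ on an interval where $R\neq0$, and $F'=h$, then $1/R,h,F$ is a pfaffian chain of degree $4ae$.
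\end{lem}

\begin{proof}
Let $R$ be the resultant of $P$ and $P_h$ with respect to $h$. It is nonzero and has degree at most $(2a-1)e$. We have $R\equiv WP_h$ modulo $P$, for a polynomial $W$ with $\deg_hW\le a-1$ and $\deg_tW\le(2a-2)e$. So
\[
(1/R)'=-R'\cdot(1/R)^2,\qquad h'=-P_tW\cdot(1/R),\qquad F'=h,
\]
and the right hand sides have degree at most $4ae$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{siegel}]
Take the basis and the constant $c\ge1$ from Proposition \ref{crofton} or Proposition \ref{reduced}. In either case \eqref{ineq} holds for $\LL=\mathcal O(1)$, since passing to a multiple of a polarization increases degrees.

Take the loops of Lemma \ref{loops}. The addition map $\Gamma_1\times\dots\times\Gamma_{2g}\to A$ is a map between tori that is injective on $H_1$. It therefore has nonzero degree and is surjective.

Lift $\Gamma_j$ to a path $\tilde\Gamma_j$ in $V$ starting in $\F$. By \eqref{ineq} and Lemma \ref{loops}, we have $|b_i|\le1+4cd^3$ on $\tilde\Gamma_j$. Hence every $z\in\F$ satisfies
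\begin{equation}\label{shift}
b_i(z)=\sum_{j=1}^{2g}b_i(w_j)-\nu_i\qquad(i=1,\dots,2g)
\end{equation}
for some points $w_j$ on $\tilde\Gamma_j$ and integers $\nu_i$ with $|\nu_i|\le10gcd^3+1$. There are at most $(21gcd^3)^{2g}$ such vectors $\nu$. Conversely, \eqref{shift} implies that $\exp z=\sum\exp w_j$.

Now fix an edge. The form $db_i$ is the real part of a holomorphic form $\eta_i$ on $A$. Along the edge, $db_i/dt$ is the real part of the rational function $\eta_i/dt$. The poles of this function lie among the zeros of $dt$, so its degree is at most $(g-1)d+2d\le2gd$. The affine coordinates $x_0/l_0,\dots,x_N/l_0$ have degree at most $d$.

Apply Lemma \ref{chain}, with $a=d^2$ and $e=4gd^2$, to the functions $db_i/dt$ and to the real and imaginary parts of the affine coordinates. There are $2g+2N+2\le4N$ of these. Their resultants have at most $32gNd^4$ zeros in all, which cut the edge into at most $65gNd^4$ points and open intervals. On each interval, the affine coordinates and the Betti coordinates of the lift belong to a chain of order at most $10N$ and degree $16gd^4$. We regard a point as a constant function on $\R$. In this way each loop falls into at most $130gNd^5$ pieces.

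We also need equations for addition. Let $\omega$ be the invariant form representing $c_1(\LL)$. Write $s:X^{2g}\to A$ for the sum and $\pi_j$ for the projections. The Cauchy--Schwarz inequality gives $s^*\omega\le2g\sum\pi_j^*\omega$. So the graph of $s$, in the Segre embedding of $(\PP^N)^{2g+1}$, has degree
\[
\int_{X^{2g}}\Bigl(s^*\omega+\sum\pi_j^*\omega\Bigr)^{2g}\le(2g+1)^{2g}(2g)!\,d^{2g}\le(6g^2d)^{2g}.
\]
An irreducible projective variety is cut out, as a set, by forms of degree at most its own. Thus the graph is given by multihomogeneous polynomials of total degree at most $3g(6g^2d)^{2g}$.

Choose a vector $\nu$ and one piece of each loop, with parameters $t_1,\dots,t_{2g}$. Impose \eqref{shift}, together with the equations saying that $[x]$ is the sum of the points with parameters $t_j$. With new real variables $y_0,\dots,y_{2g}$, impose also
\[
y_0|x|^2=1,\qquad b_i(z)(1+y_i^2)=y_i^2.
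\]
These express that $x\ne0$ and $z\in\F$. Summing squared moduli gives a single equation of degree at most $6g(6g^2d)^{2g}$ in $6g+2N+3$ real variables and a chain of order at most $20gN$. The set in the theorem is the projection of the union of the resulting zero sets. Their number is at most
\[
(130gNd^5\cdot21gcd^3)^{2g}\le(3000g^2cNd^8)^{2g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nash}]
Apply Proposition \ref{structure}. By (c), each $\Gamma_j$ and each $\Sigma_j$ is a union of polynomially many points and controlled paths $\gamma$. For the loops, take continuous logarithms starting in $\F$. For the $\Sigma_j$, take the logarithms in $\ker b$. Wherever $\gamma$ is differentiable, its logarithm has derivative
\begin{equation}\label{velocity}
\frac{d}{ds}\bigl(\gamma(s)-\gamma(t)\bigr)\Big|_{s=t}\in\g,
\end{equation}
the difference being taken in $G$. By (a), this is a controlled function of $t$. After polynomially many cuts, $\gamma$ is analytic and Lemma \ref{chain} applies to each coordinate of \eqref{velocity}, with polynomially bounded degrees. So on each piece the logarithm lies in a chain of order at most $3N$.

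By (ii) and (iii), every $z\in\F$ is a sum of $r+q$ such logarithms and one of polynomially many elements of $\Lambda$. The condition that $p\in G$ is the corresponding sum of points is a controlled condition on $p$ and the parameters. We decompose it using (b), and add the conditions $0\le b_i(z)<1$. This gives the required definition.
\end{proof}

\begin{proof}[Proof of the corollaries]
By \cite[Corollary 3.3]{GV}, an equation of degree $\beta$ in $n$ variables and a chain of order $l\ge1$ and degree $\alpha$ defines a set with at most
\[
2^{l^2}\bigl(2n(\alpha+\beta)\bigr)^{n+l}
\]
components. Add $\sum|P_i|^2$ to each of the sums of squares constructed above, and put $W=6NdT$. As $g<N$ and $d\ge3$, we have
\[
l\le20N^2,\quad n+l\le24N^2,\quad2n(\alpha+\beta)\le W^{6N},\quad L\le W^{18N^3}.
\]
Projection does not increase the number of components, and the first corollary follows.

For the second we use \cite[Theorem 1]{BNZ}, in the setting of \cite{BV}. It concerns subpfaffian sets whose chains are restricted to compact boxes inside their domains. The number of points of degree at most $e$ and height at most $T$ in the transcendental part is bounded by a polynomial in $e$, $\log T$ and the sum of the degrees in the definition. The polynomial depends only on the number of variables and the order of the chains.

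By Theorem \ref{nash} and (b), the set $Z$ is an increasing union of such restricted sets $Z_j$. They all have the same format, of the shape given in Theorem \ref{nash}, with constants now depending on $N$ and $n$. Any finite subset of $Z^{\mathrm{trans}}$ lies in some $Z_j$, hence in $Z_j^{\mathrm{trans}}$. So the bound passes to $Z$.
\end{proof}

\section{Bounding the addition map}

Let $\mathbb T=W/\Lambda$ be a real torus of dimension $r\ge1$, and let $\mu$ be an invariant $r$-form of total mass $1$. Let $\Gamma_1,\dots,\Gamma_r$ be rectifiable loops, smooth outside finitely many points, with independent classes $\lambda_1,\dots,\lambda_r$. Put
\[
\Delta=\mu(\lambda_1,\dots,\lambda_r),\qquad
\psi_j(w)=\mu(\lambda_1,\dots,\lambda_{j-1},w,\lambda_{j+1},\dots,\lambda_r).
\]
Then $\Delta$ is a nonzero integer, and the $\psi_j$ are independent linear forms with integer values on $\Lambda$. We write $s$ for any map given by addition.

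\begin{lem}\label{cramer}
We have $|\Delta|\le\int_{\Gamma_1\times\dots\times\Gamma_r}|s^*\mu|$. If a $k$-manifold $S$ is mapped smoothly to $\mathbb T$, and $I\subseteq\{1,\dots,r\}$ has $k\ge1$ elements, then
\[
\int_S\Bigl|\bigwedge_{i\in I}d\psi_i\Bigr|\le|\Delta|^{k-1}\int_{S\times\prod_{j\notin I}\Gamma_j}|s^*\mu|.
\]
Every sublattice of finite index in $\Lambda$ has a basis whose coordinates are of the form $b_i=\sum_jc_{ij}\psi_j$ with $0\le c_{ij}\le1$.
\end{lem}

\begin{proof}
The forms $\psi_j/\Delta$ are the coordinates dual to the $\lambda_j$. Hence
\[
\Bigl(\bigwedge_{i\in I}\psi_i\Bigr)(w_1,\dots,w_k)=\pm\Delta^{k-1}\mu\bigl(w_1,\dots,w_k,(\lambda_j)_{j\notin I}\bigr).
\]
Here, and in the definition of $\Delta$, write each $\lambda_j$ as the integral of the velocity of $\Gamma_j$. Both inequalities then follow from multilinearity and the triangle inequality.

The dual of the given sublattice contains every $\psi_j$. Among its elements in the span of $\psi_1,\dots,\psi_i$, let $b_i$ have least positive coefficient of $\psi_i$. This coefficient is at most $1$, and we may reduce the others modulo $1$. The $b_i$ form a basis of the dual lattice.
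\end{proof}

For an abelian variety the integrals on the right are bounded by degrees. Let $\varphi:A\to A_0$ be an isogeny, let $\LL_0$ be ample on $A_0$, and put $\LL=\varphi^*\LL_0$. We take $\mathbb T=A_0$.

\begin{lem}\label{hadamard}
Let $S_1\subseteq A$ and $S_2,\dots,S_q\subseteq A_0$ be semialgebraic sets whose dimensions add up to $2g$. Put $s(p_1,\dots,p_q)=\varphi(p_1)+p_2+\dots+p_q$. Then
\[
\int_{S_1\times\dots\times S_q}|s^*\mu|\le\deg_\LL S_1\prod_{j\ge2}\deg_{\LL_0}S_j.
\]
\end{lem}

\begin{proof}
Give $B=A\times\overline A$ and $B_0=A_0\times\overline{A_0}$ the flat K\"ahler metrics of their polarizations. The isogeny $B\to B_0$ is then a local isometry. By Wirtinger's formula, the volume of a $k$-dimensional subvariety is its degree divided by $k!$. In particular, $\operatorname{vol}B_0\ge1$ by Riemann--Roch.

Let $Z_j$ be the union of the top-dimensional components of the Zariski closure of $\iota(S_j)$. Discarding subsets of smaller dimension, we may assume that $\iota(S_j)\subseteq Z_j$. The map $s$ extends to a morphism
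\[
Z_1\times\dots\times Z_q\to B_0
\]
between varieties of dimension $2g$. Outside a proper subvariety $Y$ of $B_0$, its fibres have a constant finite cardinality $\delta$.

In orthonormal bases of the tangent spaces of the $Z_j$ and of $B_0$, the Jacobian matrix of this morphism has columns of length $1$. By Hadamard's inequality its determinant has modulus at most $1$. So
\[
\delta\le\delta\operatorname{vol}B_0\le\prod\operatorname{vol}Z_j,
\]
and the last product is at most the product of the degrees.

Finally, $\iota^{-1}(Y)$ is a proper real analytic subset of $A_0$, so it has measure zero. Almost every point of $A_0$ therefore has at most $\delta$ preimages under $s$. By the area formula the integral is at most $\delta$.
\end{proof}

\section{Proof of Proposition \ref{crofton}}

There is an isogeny $\varphi:A\to A_0=V/\Lambda_0$ with $\LL=\varphi^*\LL_0$ and $\LL_0$ principal \cite[Section 4.1]{BL}. Embed $A_0$ by $\LL_0^3$, with degree $d=3^gg!$, and take the loops of Lemma \ref{loops} in $A_0$. Each edge has degree at most $2d^2/3$ with respect to $\LL_0$. So the degrees of the edges of one loop add up to at most
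\[
E=4d^3/3.
\]

We apply Lemma \ref{cramer} to $A_0$, split the loops into edges, and bound each resulting integral by Lemma \ref{hadamard}. With the identity as isogeny this gives $|\Delta|\le E^{2g}$. With $\varphi$ it gives, for $S\subseteq A$ of dimension $k$,
\begin{equation}\label{psi}
\int_S\Bigl|\bigwedge_{i\in I}d\psi_i\Bigr|\le E^{2g(k-1)}E^{2g-k}\deg_\LL S=E^{(2g-1)k}\deg_\LL S.
\end{equation}

Choose the basis of $\Lambda\subseteq\Lambda_0$ given by the last part of Lemma \ref{cramer}. Expanding the wedge product, we obtain \eqref{ineq} with the constant $2gE^{2g-1}$. Since $2g(4/3)^{2g-1}\le27^g\le d^3$, we have
\[
2gE^{2g-1}\le d^{6g}\le(3g)^{6g^2}.
\]
This proves the proposition.

\section{Proof of Proposition \ref{reduced}}

We keep the notation of the previous section, with $A=A_0$. Write $z=u+\tau v$, so that the Betti coordinates are the entries of $u,v\in\R^g$. Any linear form $b$ satisfies $b=\sum_jb(\lambda_j)\psi_j/\Delta$. In view of \eqref{psi}, it suffices to bound $u(\lambda_j)$ and $v(\lambda_j)$ effectively in terms of $g$. We do this by reading off $u$ and $v$, approximately, from quotients of theta functions.

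Put $Y=\Im\tau$ and $Q(w)=w^tYw$, and let $|w|$ be the maximum norm. Reduction theory \cite[Chapter V]{Igusa} gives
\[
|\Re\tau_{ij}|\le\tfrac12,\quad Y_{ii}\ge\tfrac{\sqrt3}2,\quad|Y_{ij}|\le Y_{ii},\quad Q(w)\ge\kappa^{-1}\sum Y_{ii}w_i^2,
\]
where $\kappa\ge1$ is computable from $g$. We set $\varepsilon=1/(8g\kappa)$. For a positive integer $m$, for $q\in m^{-1}\Z^g$ and for $a\in m^{-1}\Z^g/\Z^g$, let
\[
T_q=e^{\pi im\,q^t\tau q+2\pi im\,q^tz},\qquad\theta_a=\sum_{q\in a}T_q.
\]
The $\theta_a$ are sections of $\LL^m$, for the usual representative $\LL$ of the polarization. Also
\[
|T_q|=e^{\pi mQ(v)-\pi mQ(q+v)}.
\]

\begin{lem}\label{theta}
There is an integer $m\ge1/\varepsilon$, computable from $g$, for which the following hold at every $z$.
\begin{enumerate}
\item[(i)] If $q\in a$ and $|q+v|\le2\varepsilon$, then $|\theta_a/T_q-1|\le1/10$.
\item[(ii)] If $|\theta_a|$ is maximal among all $a$, then $|q+v|\le\varepsilon$ for some $q\in a$.
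\end{enumerate}
\end{lem}

\begin{proof}
Write $w=q+v$. If $|w|\le2\varepsilon$ and $n\in\Z^g$, then
\[
|2n^tYw|\le4g\varepsilon\sum Y_{ii}n_i^2\le Q(n)/2.
\]
So $Q(w+n)-Q(w)\ge|n|^2/(4\kappa)$. Summing over $n\neq0$ gives (i) for all $m$ beyond a computable bound.

For (ii), put $K=g!\,\kappa^g$ and suppose that $m\ge K/\varepsilon$. The matrix $(Y_{ij}/Y_{ii})$ has entries of modulus at most $1$ and determinant at least $\kappa^{-g}$. So for some $i$ the number $s_0=(Yw)_i/Y_{ii}$ satisfies $|s_0|\ge|w|/K$.

Suppose that $|w|>\varepsilon$, so that $|s_0|\ge1/m$. Let $s\in m^{-1}\Z$ be nearest to $s_0$, and let $e_i$ be the $i$th standard vector. Then
\[
Q(w)-Q(w-se_i)=Y_{ii}\bigl(s_0^2-(s-s_0)^2\bigr)\ge|w|^2/(2K^2).
\]
Hence $|T_q|\le\Theta e^{-m|w|^2/K^2}$, where $\Theta$ is the largest modulus of any term. For $m$ beyond a computable bound, the moduli of all terms with $|q+v|>\varepsilon$ therefore add up to at most $\Theta/10$. In particular a largest term has $|q+v|\le\varepsilon$, and by (i) its class has $|\theta_a|\ge9\Theta/10$. A class with no index satisfying $|q+v|\le\varepsilon$ has $|\theta_a|\le\Theta/10$, and so is not maximal.
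\end{proof}

Fix an edge, and let $C\subseteq B$ be the irreducible curve containing its image under $\iota$. The expressions
\[
\theta_a\bar\theta_a-\theta_{a'}\bar\theta_{a'},\qquad i(\theta_a\bar\theta_{a'}-\theta_{a'}\bar\theta_a)
\]
extend to sections of $\MM^m$. Each either vanishes on $C$ or has at most $md^2$ zeros there. So the edge splits into at most $2m^{2g+1}d^2+1$ arcs, in whose interiors all these expressions have constant sign.

On one such arc a single class $a$ is maximal throughout. Lift the arc to $V$. By Lemma \ref{theta}(ii) and continuity, there is a fixed $q\in a$ with $|q+v|\le\varepsilon$ along the lift. Thus each $v_j$ varies by at most $2\varepsilon$.

To treat $u_j$, let $a'$ be the class of $q'=q+e_j/m$. Lemma \ref{theta}(i) applies to both $q$ and $q'$, and
\[
T_{q'}/T_q=e^{2\pi iu_j+2\pi i(\tau(q+v))_j+\pi i\tau_{jj}/m}.
\]
The quotient $\theta_{a'}/\theta_a$ does not vanish on the arc, and its imaginary part has constant sign. So its argument varies by at most $\pi$. This argument differs from that of $T_{q'}/T_q$ by at most $2\arcsin(1/10)$. The real part of $(\tau(q+v))_j$ has modulus at most $g\varepsilon/2\le1/16$. It follows that $u_j$ varies by less than $1$.

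Each loop has at most $2d$ edges. So all entries of $u(\lambda_j)$ and $v(\lambda_j)$ have modulus at most $2d(2m^{2g+1}d^2+1)$, where $d=3^gg!$. This is the bound we needed.

\section{Proof of Proposition \ref{structure}}

We first split off the noncompact part of $G$. The construction is that of Peterzil and Steinhorn \cite{PSte}. We give a proof, since we need its complexity.

\begin{lem}\label{subgroups}
There are closed controlled subgroups $0=H_0\subset\dots\subset H_q$ of $G$ such that $G/H_q$ is compact, and such that $\exp$ maps a $j$-dimensional subspace $U_j$ of $\g$ isomorphically onto $H_j$.
\end{lem}

\begin{proof}
Let $\rho(p)=|p|+1/\operatorname{dist}(p,\overline G\setminus G)$, omitting the second term if $G$ is closed in $\R^N$. This is a controlled, continuous and proper function on $G$. By the \emph{least point} of a nonempty closed subset of $G$ we mean the lexicographically first of its points at which $\rho$ is minimal.

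Suppose that $H=H_j$ has been constructed and that $G/H$ is not compact. The function $\rho_H(p)=\min_{h\in H}\rho(p+h)$ is upper semicontinuous and unbounded. Let $\sigma(t)$ be the least point of $\{\rho_H\ge t\}$. Then $\sigma$ is controlled, and its image $\bar\sigma$ in $G/H$ leaves every compact set.

Fix an invariant metric on $G/H$. For large $t$ the path $\sigma$ is analytic, and the velocity of $\bar\sigma$ is semialgebraic by \eqref{velocity}. So the velocity is eventually nonzero, and its direction tends to a unit vector $v\in\g/U_j$. The path $\bar\sigma$ has infinite length. Writing $\hat\sigma$ for its parametrization by arc length, we have
\begin{equation}\label{limit}
\hat\sigma(a+y)-\hat\sigma(a)\longrightarrow\exp(yv)\qquad(a\to\infty),
\end{equation}
locally uniformly in $y\in\R$.

We claim that $\exp(\R v)$ is not relatively compact. Suppose that it is. Choose a compact semialgebraic neighbourhood $W$ of $0$ in $G$ whose image $W'$ in $G/H$ does not contain $\exp(\R v)$. By recurrence, $\exp(yv)$ passes infinitely often between the interior of $W'$ and the complement of $W'$. By \eqref{limit}, the number of components of
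\[
\{s:\sigma(s)-\sigma(t)\in W+H\}
\]
is then unbounded as $t\to\infty$. This is impossible in a semialgebraic family, and the claim follows.

The group $G/H$ is the product of a torus and a vector space. By the claim, there is a continuous homomorphism $\chi:G/H\to\R$ with $\chi(\exp yv)=y$. So $\exp(\R v)$ is closed and isomorphic to $\R$. Moreover, the derivative of $\chi\circ\hat\sigma$ tends to $1$. If $\hat\sigma(a_n')-\hat\sigma(a_n)$ converges and $a_n,a_n'\to\infty$, then $a_n'-a_n$ is therefore bounded. By \eqref{limit}, the limits of such sequences are exactly the points of $\exp(\R v)$.

Let $H_{j+1}$ be the preimage of $\exp(\R v)$ in $G$, and $U_{j+1}$ the preimage of $\R v$ in $\g$. Then $\exp:U_{j+1}\to H_{j+1}$ is an isomorphism. We have shown that $H_{j+1}$ is the set of limits of $\sigma(s)-\sigma(t)+h$, with $h\in H$ and $s,t\to\infty$. So it is controlled, by (a). The construction stops after at most $N$ steps.
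\end{proof}

Put $H=H_q$ and $U=U_q$. Let $\Sigma_j$ be the set of least points of the cosets of $H_{j-1}$ in $H_j$. It is controlled. It has dimension one, because addition is a bijection from $\Sigma_j\times H_{j-1}$ to $H_j$. Thus $H=\Sigma_1+\dots+\Sigma_q$.

The group $\Lambda$ maps isomorphically onto the lattice of the torus $\mathbb T=G/H$, which has dimension $r=\dim G-q$. If $r=0$ there is nothing more to prove.

Otherwise triangulate $G$ as in (c). After a barycentric subdivision, $G$ deformation retracts onto the subcomplex of closed simplices that it contains. The simple cycles in the $1$-skeleton of this subcomplex generate $H_1(G,\Z)=\Lambda$. Choose $r$ independent ones $\Gamma_1,\dots,\Gamma_r$. Each consists of polynomially many controlled paths. Their sum maps onto $\mathbb T$, since the addition map has nonzero degree. This gives (ii).

Let $\gamma_1,\dots,\gamma_r$ be any of these paths, with repetition allowed. The fibres of their addition map $s$ to $\mathbb T$ are the controlled sets
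\[
\{(t_1,\dots,t_r):\gamma_1(t_1)+\dots+\gamma_r(t_r)\in p+H\}.
\]
By (b) they have polynomially many isolated points. A point where $s^*\mu\neq0$ is isolated in its fibre, so $\int|s^*\mu|$ is polynomially bounded by the area formula.

Now apply Lemma \ref{cramer} with $k=1$. It gives coordinates $b_i$ on $\g/U$, dual to a basis of $\Lambda$, for which every $\int_{\Gamma_j}|db_i|$ is polynomially bounded. Pulling these back to $\g$, we obtain $b$, with kernel $U$. This proves (i) and (iii).

\section{Appendix}

We close with some limits of the results. Our definitions are uniform in their format, but their coefficients and chains vary with the group. We do not claim that one pfaffian formula defines a whole family. Some dependence on $d$ in Theorem \ref{main} is unavoidable: $g$ general hyperplanes meet $A$ in $d$ points, and a format independent of $d$ would contradict Khovanskii's bound. We have made no attempt to optimize the exponents.

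In Proposition \ref{crofton}, the Betti coordinates cannot be replaced by orthonormal coordinates for the polarization. Take $A=\C/(\Z+iY\Z)$ with its principal polarization, and let $S$ be the image of the imaginary axis. This circle is fixed by $z\mapsto-\bar z$. So $\iota(S)$ lies on the graph of an isomorphism $A\to\overline A$, and $\deg_\LL S=2$. But $S$ has length $\sqrt Y$, which is unbounded.

Finally, there is little freedom in the choice of basis.

\begin{prop}
Let $A\subseteq\PP^N$ have degree $d$. Suppose that two bases of $\Lambda$ satisfy \eqref{ineq} for $k=1$ and $\LL=\mathcal O(1)$, with the same $c$. Then the entries of the matrix relating them have modulus at most $(2g)!\,(4cd^3)^{2g}$.
\end{prop}

\begin{proof}
Let $P$ and $P'$ be the matrices of coordinates of $\lambda_1,\dots,\lambda_{2g}$ in the two bases. They are nonsingular integer matrices. By Lemma \ref{loops} their entries have modulus at most $4cd^3$. Now apply Cramer's rule to $P'P^{-1}$.
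\end{proof}

In particular, for a principal polarization, the basis constructed in Section 5 differs from a Siegel reduced basis by a matrix that is effectively bounded in terms of $g$.

\end{document}
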